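\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{noitemsep,topsep=3pt,parsep=4pt}
\newcommand{\un}{\mathbf{1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
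\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\acc}{\rightsquigarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{hypo}{Assumption}
\numberwithin{equation}{section}

\title{\textbf{A Sharp Pointwise Ergodic Theorem for\\ Repeated Interaction Quantum Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract.} We determine the almost sure behavior of time averages for a random quantum dynamical system $\rho_n=\cL_{\omega_n}\cdots\cL_{\omega_1}\rho$ on any von Neumann algebra with separable predual. No irreducibility, contraction or recurrence is assumed, and the noise is only required to obey the classical ergodic theorem. A single random operator gives the exact maximal oscillation of the time averages. Consequently, they converge almost surely for all observables if and only if their expectations converge for all observables. On $\cB(\cH)$ they always converge for compact observables. For the finite Markovian systems of Bougron, Joye and Pillet we obtain, with no further hypothesis, the exact speed of convergence, a central limit theorem and a large deviation principle. As an application we treat the one-atom maser with correlated flight times and temperatures.
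\end{small}

\tableofcontents

\section{Introduction}

\subsection*{Random Repeated Interactions}

A quantum system that meets a succession of independent probes evolves by a composition of channels, one for each probe. If the parameters of the probes fluctuate, its state after $n$ interactions is
\begin{equation}\label{eq:rds}
\rho_n(\bomega)\coloneqq\cL_{\omega_n}\cdots\cL_{\omega_1}\rho,
\end{equation}
where $\bomega=(\omega_n)_{n\ge1}$ is a stochastic process. The basic question is whether the time averages
\begin{equation}\label{eq:aver}
\frac1N\sum_{n=0}^{N-1}\bra\rho_n(\bomega),X(\omega_{n+1})\ket
\end{equation}
converge for almost every realization of the noise.

After the work of Bruneau, Joye and Merkli~\cite{BJM08} on i.i.d.\ noise, Bougron, Joye and Pillet~\cite{BJP22} answered this question for {\sl Markovian repeated interaction systems} (MRIS), in which the Hilbert space is finite dimensional and the noise is a finite Markov chain. Their main result~\cite[Theorems~3.2 and~3.3]{BJP22} has two parts. The averages~\eqref{eq:aver} converge almost surely if the chain is stationary or has a faithful invariant law. If the Feynman--Kac generator $\LL$ is irreducible, the limit is $\bra R_+,X\ket$, with $R_+$ the invariant state of $\LL$. Ekblad and Schenker~\cite{ES24} have since developed a reducibility theory and ergodic theorems for stationary ergodic noise, again in finite dimension. They remove the strict positivity hypothesis of Movassagh and Schenker~\cite{MS22}. Nelson and Roon~\cite{NR24} treat finite von Neumann algebras, under a strict contraction hypothesis.

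Two questions remain. The first is what happens for general infinite dimensional systems, such as the one-atom maser that motivates~\cite{BJP22}. The proof given there uses the Beck--Schwartz theorem~\cite{BS57}, which requires a reflexive space. In fact both parts of the statement become false in infinite dimension (Section~\ref{sec:markov}). The second question is how fast~\eqref{eq:aver} converges.

\subsection*{Absorption and Oscillation}

Our main result, Theorem~\ref{thm:main}, answers the first question. We attach to the system a random operator $0\le A\le\un$, which measures the part of the state that is eventually absorbed by the supports of the steady states. Almost surely, and for all initial states at once, the limit points of the time averages of a self-adjoint $X$ lie in an interval of length
$$
2\|X\|\,\bra\rho,\un-A\ket .
$$
This length is attained {\sl in every system}, by one observable that serves for all $\rho$. On $\cB(\cH)$, the averages of compact observables always converge. The only hypothesis is that the noise is asymptotically mean stationary, and this is necessary even for a one dimensional system.

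For Markovian noise on a general state space, Theorem~\ref{thm:markov} turns both parts of the theorem of~\cite{BJP22} into necessary and sufficient conditions on $\LL$. In particular, the pointwise ergodic theorem holds exactly when $\LL$ is mean ergodic.

We answer the second question for every finite MRIS. Almost surely, the error is either $O(1/N)$ or has the exact order $\sqrt{\log\log N/N}$ in the sense of the law of the iterated logarithm (Theorem~\ref{thm:rate}). A central limit theorem and a large deviation principle (Theorem~\ref{thm:ldp}) also hold. The variance can be random and the rate function non-convex, even when $\LL$ is primitive. The limit theorems for disordered channels in~\cite{PS23,RS24,HP26} concern other quantities (logarithms of matrix elements, measurement records, posterior states) and assume strict positivity or a Doeblin condition.

\medskip\noindent{\bf Remark.} Several of our tools are borrowed. In the absence of noise, the role of $A=\un$ as a criterion for mean ergodicity goes back to Frigerio and Verri~\cite{FV82}, and absorption operators are studied by Carbone and Girotti~\cite{CG21}; see also~\cite{GK12}. Lemma~\ref{lem:neveu} is a form of the Neveu decomposition~\cite[Section~3.4]{Kre85},~\cite{BS23}. When a faithful steady state exists, almost sure convergence can be extracted from the individual ergodic theorem of Lance and K\"ummerer~\cite{Lan76,Kum78}; see also~\cite{DN82}. We give a direct proof of this step in Lemma~\ref{lem:rec}. The commutative analogue of our setting is that of Markov chains in random environments~\cite{Cog84,Ore91}. Theorem~\ref{thm:rate} uses the martingale method of~\cite{GL78}. The notion of admissible measure in Theorem~\ref{thm:ldp} is adapted from~\cite{JW05,Dau25,Dau26}. These works require a discrete state space or transition densities, neither of which is available here.

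\subsection*{Organization of the Paper}

Section~\ref{sec:setup} describes the model and constructs $A$. Section~\ref{sec:main} states the ergodic theorems. Section~\ref{sec:appl} concerns the fluctuations of finite MRIS and the one-atom maser. The proofs are collected in Section~\ref{sec:proofs}.

\section{The Absorption Formalism}\label{sec:setup}

\subsection{Notations and Conventions}

All Hilbert spaces and all preduals are separable. Let $\cA$ be a von Neumann algebra, $\cA_\ast$ its predual and $\fS$ the set of its normal states. We write $\bra\rho,X\ket$ or $\rho(X)$ for the duality, and set $\|X\|_\rho\coloneqq\bra\rho,X^\ast X\ket^{1/2}$. A bounded sequence $X_n$ tends to $0$ {\sl weakly} if $\bra\rho,X_n\ket\to0$ for all $\rho\in\fS$, and {\sl strongly} if $\|X_n\|_\rho\to0$ for all $\rho\in\fS$. For $\cA=\cB(\cH)$ we identify normal states with density matrices.

A {\sl Markov map} is a normal, positive and unital linear map of a von Neumann algebra into itself. Complete positivity is not required. We use four standard facts.
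\begin{enumerate}[label=(F\arabic*)]
\item A Markov map $S$ is a contraction, and $(SX)^2\le S(X^2)$ for self-adjoint $X$ (Kadison's inequality~\cite{Kad52}).
\item Let $\tau$ be a faithful normal state. A bounded sequence $X_n\ge0$ with $\tau(X_n)\to0$ tends weakly to $0$. The positive functionals dominated by a multiple of $\tau$ are norm dense among the positive normal functionals, because the GNS vector of $\tau$ is cyclic for the commutant.
\item Every bounded functional splits as $\psi=\psi_{\rm n}+\psi_{\rm s}$ into a normal and a singular part. The splitting is linear and preserves positivity. If $\psi\ge0$, every non-zero projection dominates a non-zero projection on which $\psi_{\rm s}$ vanishes~\cite[Theorems~III.2.14 and~III.3.8]{Tak79}.
\item Preduals are weakly sequentially complete~\cite[Corollary~III.5.2]{Tak79}.
\end{enumerate}

\subsection{Random Repeated Interaction Systems}

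Let $\Omega$ be a standard Borel space. Let $(\cL_\omega)_{\omega\in\Omega}$ be maps on $\cA_\ast$ whose adjoints $\cL_\omega^\ast$ are Markov maps, and such that $\omega\mapsto\bra\cL_\omega\rho,X\ket$ is measurable for all $\rho$ and $X$. The noise is a probability $\PP$ on $\bO=\Omega^{\NN^\ast}$, equipped with the product $\sigma$-algebra $\cO$ and the left shift $\phi$. The following is our only standing assumption.

\begin{hypo}[{\bf AMS}]
The limit $\PP_+(B)\coloneqq\lim_N\frac1N\sum_{n<N}\PP(\phi^{-n}B)$ exists for all $B\in\cO$.
\end{hypo}

Then $\PP_+$ is a $\phi$-invariant probability, and it agrees with $\PP$ on the sets $B=\phi^{-1}B$. By a theorem of Gray and Kieffer~\cite{GK80}, (AMS) holds if and only if the Birkhoff averages of every bounded measurable function converge $\PP$-almost surely. It holds for all stationary processes and for all finite Markov chains. From now on, {\sl almost surely} (a.s.) without mention of a measure means outside a set that is null for both $\PP$ and $\PP_+$. The two expectations are written $\EE$ and $\EE_+$.

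A {\sl random observable} is a bounded function $X:\bO\to\cA$ such that $\bra\rho,X(\,\cdot\,)\ket$ is measurable for all $\rho$. We write $\|X\|_\infty$ for its supremum norm, and we often omit the argument $\bomega$. Set
$$
(\TT X)(\bomega)\coloneqq\cL_{\omega_1}^\ast X(\phi\bomega),\qquad M_N\coloneqq\frac1N\sum_{n=0}^{N-1}\TT^n .
$$
With the notation~\eqref{eq:rds},
\begin{equation}\label{eq:MN}
\bra\rho,(M_NX)(\bomega)\ket=\frac1N\sum_{n=0}^{N-1}\bra\rho_n(\bomega),X(\phi^n\bomega)\ket,
\end{equation}
which is~\eqref{eq:aver} when $X$ only depends on $\omega_1$. We shall often use the estimate
\begin{equation}\label{eq:almost}
\|\TT^kM_NX-M_NX\|_\infty\le\frac{2k}N\|X\|_\infty .
\end{equation}

Modulo $\PP_+$-null sets, the random observables form a von Neumann algebra $\fM$ with predual $L^1(\bO,\PP_+;\cA_\ast)$~\cite[Section~IV.7]{Tak79}. By monotone convergence, $\TT$ is a Markov map on $\fM$. We fix a faithful $\rho_\bullet\in\fS$, and obtain a faithful normal state on $\fM$ by setting
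$$
\tau(X)\coloneqq\EE_+[\bra\rho_\bullet,X\ket].
$$

\subsection{Steady States and the Absorption Operator}

The {\sl recurrent projection} of a Markov map is the supremum of the supports of its invariant normal states. It is $0$ if there are no such states.

\begin{lemm}\label{lem:neveu}
Let $S$ be a Markov map with recurrent projection $p$, and let $q=\un-p$.
\begin{enumerate}[label=(\roman*)]
\item $Sp\ge p$. If $p\neq0$, then $p$ is the support of an invariant normal state.
\item For every $S$-invariant state $\psi$, normal or not, there is a sequence of projections $e_j\uparrow q$ with $\psi(e_j)=0$.
\end{enumerate}
\end{lemm}
\begin{proof}
(i) We may assume $p\ne0$. If $(\sigma_k)_{k\ge1}$ is dense among the invariant normal states, then $\sigma=\sum_k2^{-k}\sigma_k$ has support $p$. From $\sigma(Sq)=0$ we get $p(Sq)p=0$. Since $0\le Sq\le\un$, this gives $Sq\le q$.

(ii) The functional $\psi-\psi_{\rm n}\circ S=\psi_{\rm s}\circ S$ is positive. Its normal part $\psi_{\rm n}-\psi_{\rm n}\circ S$ is therefore positive, and it vanishes at $\un$. Hence $\psi_{\rm n}$ is invariant and $\psi_{\rm n}(q)=0$. By~(F3), a maximal orthogonal family of non-zero subprojections of $q$ annihilated by $\psi_{\rm s}$ has sum $q$. The family is countable, and we take its partial sums for $e_j$.
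\end{proof}

A {\sl steady state} is a $\TT$-invariant normal state on $\fM$. Henceforth $p$ is a projection valued representative of the recurrent projection of $\TT$, and $q=\un-p$. If $p\neq0$, then $\sigma$ denotes a steady state with support $p$.

To pass from $\PP_+$ to $\PP$, note that if $\PP_+(G)=1$, then
$$
G'\coloneqq\{\bomega\mid\phi^k\bomega\in G\text{ for all large }k\}
$$
satisfies $\phi^{-1}G'=G'$ and has probability one for both measures. Let $Y$ be a self-adjoint random observable such that $G=\{\TT Y\ge Y\}$ has full $\PP_+$-measure. On $G'$ the sequence $\TT^kY$ is eventually non-decreasing. Let $Y^\infty$ be its strong limit on $G'$, and $0$ elsewhere. Then $\TT Y^\infty=Y^\infty$ {\sl everywhere}, a property that we call {\sl invariance}. In particular, every fixed point of $\TT$ in $\fM$ has an invariant representative, and any two such representatives agree a.s.

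\begin{defi}
The {\sl absorption operator} is the invariant random observable $A\coloneqq p^\infty$.
\end{defi}

Thus $\TT^kp\to A$ strongly a.s. In $\fM$ we have $p\le A\le\un$, and hence $qAq=A-p$.

\section{Main Abstract Results}\label{sec:main}

\subsection{A Sharp Pointwise Ergodic Theorem}

\begin{theo}\label{thm:main}
Under Assumption~{\rm(AMS)} the following hold.
\begin{enumerate}[label=(\roman*)]
\item For every self-adjoint random observable $X$ there is an invariant self-adjoint $\bar X$ such that, almost surely, for all $\rho\in\fS$,
\begin{equation}\label{eq:main}
\limsup_{N\to\infty}\left|\bra\rho,M_NX-\bar X\ket\right|\le\|X\|_\infty\,\bra\rho,\un-A\ket,
\end{equation}
and $\|M_NX-\bar X\|_\rho\to0$ whenever $\bra\rho,A\ket=1$.
\item The bound~\eqref{eq:main} is attained. There are a self-adjoint random observable $X$ with $\|X\|_\infty\le1$ and deterministic integers $N_1<N_2<\cdots$ such that, almost surely,
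$$
(-1)^iM_{N_i}X\longrightarrow\un-A\qquad\text{weakly.}
$$
\item If $\cA=\cB(\cH)$ and the observable $X$ in Part~(i) takes its values in the compact operators, then $M_NX\to\bar X$ strongly, almost surely.
\end{enumerate}
\end{theo}

The exceptional sets do not depend on $\rho$. The initial state may therefore be correlated with the noise in any way, and the choice $\rho=\rho_{\omega_0}$ of~\cite{BJP22} is covered. General observables are handled by taking real and imaginary parts.

\begin{coro}\label{cor:equiv}
For a measurable initial state $\rho:\bO\to\fS$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The averages~\eqref{eq:MN} converge $\PP$-a.s.\ for every random observable $X$.
\item Their $\PP$-expectations converge for every random observable $X$.
\item $\bra\rho,A\ket=1$ holds $\PP$-a.s.
\end{enumerate}
If $A=\un$ and $\sigma$ is the only steady state, then $\bar X=\sigma(X)\un$ a.s.
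\end{coro}

\begin{coro}\label{cor:BH}
Let $\cA=\cB(\cH)$. Almost surely, for all $\rho\in\fS$, the limit
$$
\bar\rho(\bomega)\coloneqq\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\rho_n(\bomega)
$$
exists in the weak operator topology, and $\tr\bar\rho=\bra\rho,A\ket$. The convergence holds in trace norm if and only if $\bra\rho,A\ket=1$. Conditions (a)--(c) above are also equivalent to:
\begin{enumerate}[label=(\alph*),start=4]
\item The sequence $\frac1N\sum_{n<N}\EE[\rho_n]$ has a subsequence that converges in trace norm.
\end{enumerate}
\end{coro}

\noindent{\bf Remarks.} 1. If $\dim\cH<\infty$, then $A=\un$. More generally, (d) holds if $\sup_n\EE[\tr(\rho_nH)]<\infty$ for some $H\ge0$ with compact resolvent. A bound on the mean energy thus implies the pointwise ergodic theorem.

\smallskip\noindent 2. Up to multiples of $\un$, the compact operators are the only constant observables whose averages converge in every system. Indeed, any other self-adjoint $X\in\cB(\cH)$ has two points in its essential spectrum. Hence there is an orthonormal sequence $(u_n)$ for which $\bra u_n,Xu_n\ket$ has no Ces\`aro limit. The averages of $X$ then diverge for the channel implemented by an isometry that sends $u_n$ to $u_{n+1}$.

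\subsection{Markovian Noise}\label{sec:markov}

Let now $\PP$ be the law of a Markov chain on $\Omega$ with kernel $P$, and let $\pi$ be the law of $\omega_1$. Assumption~(AMS) says that $\frac1N\sum_{n<N}\pi P^n$ converges setwise to some $\pi_+$. The measure $\PP_+$ is the law of the stationary chain with marginal $\pi_+$.

The {\sl extended observables} form the subalgebra $\fA\subset\fM$ of functions of $\omega_1$. Following~\cite{BJP22}, we define the Feynman--Kac generator $\LL$ on $\fA_\ast$ through its adjoint
$$
(\LL^\ast X)(\omega)\coloneqq\cL_\omega^\ast\int_\Omega X(\nu)\,P(\omega,\dd\nu),
$$
and we call its invariant normal states {\sl extended steady states} (ESS). We say that $\LL$ is {\sl mean ergodic} if $\frac1N\sum_{n<N}\LL^nR$ converges in norm for every $R\in\fA_\ast$. It is {\sl irreducible} if $0$ and $\un$ are the only projections $e\in\fA$ with $\LL^\ast e\ge e$. In finite dimension this is the usual notion.

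\begin{theo}\label{thm:markov}
For Markovian noise satisfying~{\rm(AMS)} the following hold.
\begin{enumerate}[label=(\roman*)]
\item The projection $p$ belongs to $\fA$ and is the recurrent projection of\/ $\LL^\ast$. The observable of Theorem~\ref{thm:main}~(ii) can be chosen in $\fA$.
\item The strong limit
\begin{equation}\label{eq:BJP}
\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\cL^\ast_{\omega_1}\cdots\cL^\ast_{\omega_n}X(\omega_{n+1})
\end{equation}
exists a.s.\ for all $X\in\fA$ if and only if\/ $\LL$ is mean ergodic, if and only if $A=\un$.
\item The limit~\eqref{eq:BJP} exists a.s.\ and is a deterministic multiple of $\un$ for all $X\in\fA$ if and only if\/ $\LL$ has an ESS $R_+$ and $\Ker(1-\LL^\ast)=\CC\un$. The limit is then $\bra R_+,X\ket\un$. This is the case whenever $\LL$ is irreducible and has an ESS.
\item If\/ $\LL$ has no ESS, then there is an $X\in\fA$ such that a.s., for every initial state, the averages~\eqref{eq:aver} have both $1$ and $-1$ as limit points.
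\end{enumerate}
\end{theo}

\noindent{\bf Remark.} Let $\cH=\ell^2(\ZZ)$, let the $\omega_n$ be independent fair signs, and let $\cL_\pm\rho=\sum_x\rho_{xx}|x\pm1\ket\bra x\pm1|$. The mean state performs a simple random walk, so $\LL$ is irreducible and has no ESS. By Part~(iv), Theorems~3.2 and~3.3 of~\cite{BJP22} do not extend verbatim to infinite dimension.

\section{Fluctuations and the One-Atom Maser}\label{sec:appl}

\subsection{The Speed of Convergence}\label{sec:rate}

In this subsection and the next, $\Omega$ is finite, the noise is Markovian, and $\cA=\cB(\cH)$ with $\dim\cH<\infty$. Nothing is assumed about $P$ or the $\cL_\omega$. The pairs $z_n\coloneqq(\omega_{n+1},\rho_n)$ form a Markov chain on the compact space $\cZ\coloneqq\Omega\times\fS$, with the Feller kernel
$$
(\cP f)(\omega,\rho)\coloneqq\sum_{\nu\in\Omega}P_{\omega\nu}f(\nu,\cL_\omega\rho).
$$
We allow $z_0$ to have any finitely supported law, which includes the setting of~\cite{BJP22}, and probabilities refer to this chain.

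Let $\cV_k$ be the space of real functions on $\cZ$ that are polynomials of degree at most $k$ in $\rho$, and set $S_Nf\coloneqq\sum_{n<N}f(z_n)$. The average~\eqref{eq:aver} is $S_Nf/N$ for the function $f(\omega,\rho)=\bra\rho,X(\omega)\ket$ of $\cV_1$. The kernel $\cP$ is a contraction of the finite dimensional space $\cV_k$ for the supremum norm. Hence every $f\in\cV_k$ can be written as
\begin{equation}\label{eq:poisson}
f=h+g-\cP g,\qquad h,g\in\cV_k,\qquad\cP h=h .
\end{equation}

\begin{theo}\label{thm:rate}
Let $f\in\cV_k$ and $v\coloneqq\cP(g^2)-(\cP g)^2$. The limits $\bar f\coloneqq\lim_NS_Nf/N$ and $V\coloneqq\lim_NS_Nv/N$ exist a.s., and the following hold.
\begin{enumerate}[label=(\roman*)]
\item Almost surely on $\{V=0\}$, the sequence $S_Nf-N\bar f$ is bounded.
\item Almost surely, for both signs,
$$
\limsup_{N\to\infty}\pm\frac{S_Nf-N\bar f}{\sqrt{2N\log\log N}}=\sqrt V .
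$$
\item $(S_Nf-N\bar f)/\sqrt N$ converges in law to $\sqrt V\,\mathcal N$, where $\mathcal N$ is a standard Gaussian variable independent of $V$.
\end{enumerate}
\end{theo}

\subsection{Large Deviations}

Write $z\acc z'$ if $z'$ lies in the closure of the set of points that the chain started at $z$ visits with positive probability at some time $n\ge0$. A probability $\mu$ on $\cZ$ is {\sl admissible} if
\begin{itemize}
\item for all $z,z'\in\supp\mu$, one has $z\acc z'$ or $z'\acc z$;
\item for all $z\in\supp\mu$, one has $y\acc z$ for some atom $y$ of the law of $z_0$.
\end{itemize}
Denoting relative entropy by $\Ent$, the Donsker--Varadhan functional is
$$
J(\mu)\coloneqq\inf\left\{\int\Ent\big(\cQ(z,\cdot)\,|\,\cP(z,\cdot)\big)\,\mu(\dd z)\ \Big|\ \cQ\text{ is a Markov kernel with }\mu\cQ=\mu\right\}.
$$
We set $I(\mu)\coloneqq J(\mu)$ if $\mu$ is admissible, and $I(\mu)\coloneqq+\infty$ otherwise.

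\begin{theo}\label{thm:ldp}
The function $I$ is lower semicontinuous for the weak topology. For every Borel set $B$ of probabilities on $\cZ$, the empirical measures $L_N\coloneqq\frac1N\sum_{n<N}\delta_{z_n}$ satisfy
$$
-\inf_{\mathring B}I\le\liminf_{N\to\infty}\frac1N\log\PP(L_N\in B)\le\limsup_{N\to\infty}\frac1N\log\PP(L_N\in B)\le-\inf_{\overline B}I .
$$
\end{theo}

By the contraction principle, $S_Nf/N$ satisfies a large deviation principle for every continuous $f$. This applies to~\eqref{eq:aver}, and also to the time average of the von Neumann entropy of $\rho_n$.

\medskip\noindent{\bf Remark.} Neither the randomness of $V$ nor the admissibility constraint disappears when $\LL$ is primitive. Let $\cH$ have an orthonormal basis $|x\ket$, $x\in\{\pm1,\pm2\}$. Let $\Omega$ consist of the eight odd maps $\omega$ of $\{\pm1,\pm2\}$ into itself with $|\omega(1)|=|\omega(2)|$, drawn independently and uniformly. Set
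$$
\cL_\omega\rho=\sum_x\rho_{xx}|\omega(x)\ket\bra\omega(x)|,\qquad
f(\omega,\rho)=\sum_x\mathrm{sign}(x)\rho_{xx},\qquad
\rho_0=\tfrac12\big(|1\ket\bra1|+|2\ket\bra2|\big).
$$
The mean channel sends every state to $\un/4$, so $\LL$ is primitive. If $\omega_1(1)=-\omega_1(2)$, then each $\rho_n$ with $n\ge1$ is the uniform mixture of two opposite basis states, and $f(z_n)=0$. Otherwise these $\rho_n$ are basis states and the $f(z_n)$ are independent fair signs. Thus $V$ takes the values $0$ and $1$ with probability $1/2$. The two cases correspond to two disjoint finite closed classes of $\cP$. The function $I$ vanishes at the uniform measure on each class, and is infinite at their proper mixtures.

\subsection{The One-Atom Maser}

Here $\cA=\cB(\ell^2(\NN))$ describes a cavity mode with annihilation operator $a$, and each probe is a two-level atom with lowering operator $b$. The pair evolves with the Jaynes--Cummings Hamiltonian
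$$
H=\varepsilon\,a^\ast a+\varepsilon_0\,b^\ast b+\tfrac\lambda2(a^\ast b+ab^\ast),\qquad\varepsilon,\varepsilon_0>0,\quad\lambda\neq0 .
$$
For a flight time $t$ and an inverse temperature $\beta$, let
$$
\cL_{(t,\beta)}\rho\coloneqq\tr_{\CC^2}\left(\e^{-\mathrm{i}tH}\Big(\rho\otimes\frac{\e^{-\beta\varepsilon_0b^\ast b}}{1+\e^{-\beta\varepsilon_0}}\Big)\e^{\mathrm{i}tH}\right).
$$
Relaxation for fixed $(t,\beta)$ is studied in~\cite{BP09,Bru14}, and the channel averaged over a random $t$ in~\cite{Bue14}. The next result concerns individual realizations of correlated parameters $\omega_n=(t_n,\beta_n)$.

\begin{theo}\label{thm:maser}
Let $\Omega=(0,\infty)\times[\beta_\ast,\infty)$ with $\beta_\ast>0$, and assume~{\rm(AMS)}. Then $A=\un$. Thus, almost surely, $\frac1N\sum_{n<N}\rho_n$ converges in trace norm for every initial state. If moreover $\PP_+$ is ergodic and the law of $t_1$ under $\PP_+$ has no atoms, then the limit is deterministic and independent of the initial state.
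\end{theo}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

We begin with two lemmas. The first controls the averages on the range of $p$.

\begin{lemm}\label{lem:rec}
Let $X\in\fM$ be self-adjoint and let $\bar X$ be a weak cluster point of $(M_NX)$ in $\fM$. Then $\TT\bar X=\bar X$, and $(M_NX-\bar X)p\to0$ strongly, $\PP_+$-a.s.
\end{lemm}
\begin{proof}
The first claim follows from~\eqref{eq:almost}. For the second we may assume $p\neq0$. Set $Z_N=M_NX-\bar X$.

\smallskip\noindent{\sl Step 1: convergence in mean.} By~(F1), $\TT$ induces a contraction of the real Hilbert space obtained from the self-adjoint part of $\fM$ and the form $\mathrm{Re}\,\sigma(YY')$. By von Neumann's ergodic theorem, $M_NX$ converges in this space. The functionals $Y'\mapsto\sigma(YY')$ are normal, so the limit is the class of $\bar X$. Hence $\sigma(Z_N^2)\to0$.

\smallskip\noindent{\sl Step 2: scalar averages.} Write $\sigma(Y)=\int\bra\varsigma(\bomega),Y(\bomega)\ket\,\QQ(\dd\bomega)$, where $\QQ\ll\PP_+$ is a probability and $\varsigma$ is $\fS$-valued. For a bounded scalar function $u$ one has $\TT(uY)=(u\circ\phi)\,\TT Y$. Taking $Y=\un$ shows that $\QQ$ is $\phi$-invariant. We extend it to a stationary measure on $\Omega^\ZZ$, and keep the symbol $\cO$ for the $\sigma$-algebra of the coordinates $n\ge1$.

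Fix $Y\in\fM$ and put $y_n=\bra\varsigma,\TT^nY\ket$. For bounded $\cO$-measurable $u$ and $n\ge k$,
$$
\int u\,(y_n\circ\phi^{k-n})\,\dd\QQ=\int(u\circ\phi^{n-k})\,y_n\,\dd\QQ=\sigma\big(\TT^{n-k}(u\,\TT^kY)\big)=\int u\,y_k\,\dd\QQ .
$$
Let $\xi$ be a weak cluster point in $L^2(\Omega^\ZZ,\QQ)$ of the uniformly bounded sequence $y_n\circ\phi^{-n}$. Then $\xi$ is bounded, and the last display gives
$$
y_k=\EE_\QQ[\xi\circ\phi^k\,|\,\cO]\qquad(k\ge0).
$$
By Birkhoff's theorem and conditional dominated convergence, $\bra\varsigma,M_NY\ket$ converges $\QQ$-a.s. The integral of the limit is $\sigma(Y)$.

\smallskip\noindent{\sl Step 3: conclusion.} For fixed $m$, \eqref{eq:almost} gives $\|Z_N-M_NZ_m\|\to0$ in $\fM$, and~(F1) gives $(M_NZ_m)^2\le M_N(Z_m^2)$. Step~2 with $Y=Z_m^2$ yields
$$
\int\limsup_{N\to\infty}\bra\varsigma,Z_N^2\ket\,\dd\QQ\le\sigma(Z_m^2).
$$
By Step~1, the left-hand side vanishes. It follows that $\bra\varphi(\bomega),Z_N(\bomega)^2\ket\to0$ $\PP_+$-a.s.\ for every positive $\varphi\in L^1(\bO,\PP_+;\cA_\ast)$ dominated by a multiple of $\sigma$. The $Z_N$ are uniformly bounded, so this property passes to $L^1$-limits of such $\varphi$. By~(F2), applied to $p\fM p$, it holds for $\varphi=\tau(p\,\cdot\,p)$. Thus $\bra\rho_\bullet,pZ_N^2p\ket\to0$ $\PP_+$-a.s. By~(F2) again $pZ_N^2p\to0$ weakly, that is, $Z_Np\to0$ strongly.
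\end{proof}

The second lemma shows that the system spends a vanishing fraction of time in compact parts of the range of $q$, uniformly in the initial state.

\begin{lemm}\label{lem:compact}
Let $\cA=\cB(\cH)$ and let $K=qKq\ge0$ be a random observable with compact values. Then $\|(M_NK)(\bomega)\|\to0$ a.s.
\end{lemm}
\begin{proof}
The functions $a_N(\bomega)=N\|(M_NK)(\bomega)\|$ satisfy $a_{N+N'}\le a_N+a_{N'}\circ\phi^N$. By Kingman's subadditive theorem~\cite[Section~1.5]{Kre85}, $a_N/N$ has a $\PP_+$-a.s.\ limit $\gamma\ge0$. Using a countable dense subset of $\fS$, choose measurable states $\rho^N(\bomega)$ with $\bra\rho^N,M_NK\ket\ge(a_N-1)/N$. Let $\psi$ be a weak-$\ast$ cluster point, in the Banach dual of $\fM$, of the states
$$
Y\mapsto\EE_+[\bra\rho^N,M_NY\ket].
$$
Then $\psi$ is $\TT$-invariant and $\psi(K)=\EE_+[\gamma]$. Since $\|(\TT^nY)(\bomega)\|\le\|Y(\phi^n\bomega)\|$ and $\PP_+$ is stationary, we also have
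$$
|\psi(Y)|\le\EE_+\big[\|Y(\bomega)\|\big]\qquad(Y\in\fM).
$$
Let $e_j\uparrow q$ be given by Lemma~\ref{lem:neveu}~(ii). Then $\psi(e_jKe_j)=0$, and $e_j(\bomega)\to q(\bomega)$ strongly, $\PP_+$-a.s. As $K(\bomega)$ is compact, $(e_jKe_j)(\bomega)\to K(\bomega)$ in norm. By dominated convergence,
$$
\EE_+[\gamma]=\psi(K-e_jKe_j)\le\EE_+\big[\|(K-e_jKe_j)(\bomega)\|\big]\longrightarrow0 .
$$
So $a_N/N\to0$ on a set $G$ with $\PP_+(G)=1$. Since $a_N\le a_k+a_{N-k}\circ\phi^k$, the same holds on $G'$.
\end{proof}

\noindent{\bf Proof of Part~(i).} We may assume $\|X\|_\infty=1$. Set $Y=pXq+qXp$ and $X'=X-qXq=pXp+Y$. Expanding $B^\ast B\ge0$ for $B=s^{1/2}p\mp s^{-1/2}Xq$ gives
\begin{equation}\label{eq:offdiag}
\pm Y\le s\,p+s^{-1}qX^2q\qquad(s>0).
\end{equation}
Let $\bar X$ be an invariant representative, bounded by $2$, of a weak cluster point of $(M_NX')$ in $\fM$. Put $Z_N=M_NX'-\bar X$, so that $\|Z_N\|_\infty\le4$.

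For $\delta>0$ let $c_\delta=1+1/\delta$. By~\eqref{eq:offdiag}, $\pm X'\le c_\delta A+\delta\un$ in $\fM$. The right-hand side is invariant, so $\pm Z_N\le2c_\delta A+2\delta\un$, and therefore
$$
\pm qZ_Nq\le2c_\delta(A-p)+2\delta\un .
$$
By Lemma~\ref{lem:rec}, $Z_Np\to0$ strongly $\PP_+$-a.s., and hence $Z_N-qZ_Nq=Z_Np+(qZ_Np)^\ast\to0$ weakly. Thus there is a set $G$ with $\PP_+(G)=1$ on which, for all $\rho\in\fS$ and all rational $\delta>0$,
\begin{equation}\label{eq:two}
\limsup_N|\bra\rho,Z_N\ket|\le2c_\delta\bra\rho,A-p\ket+2\delta,\qquad
\limsup_N\|Z_N\|_\rho^2\le16\bra\rho,\un-p\ket .
\end{equation}
We improve these bounds by letting the system run for $k$ steps. By~\eqref{eq:almost}, the invariance of $\bar X$ and~(F1),
\begin{equation}\label{eq:shift}
|\bra\rho,Z_N(\bomega)\ket|\le|\bra\rho_k,Z_N(\phi^k\bomega)\ket|+\frac{4k}N,\qquad
\|Z_N(\bomega)\|_\rho\le\|Z_N(\phi^k\bomega)\|_{\rho_k}+\frac{4k}N,
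\end{equation}
where $\rho_k=\rho_k(\bomega)$. For $\bomega\in G'$ and large $k$, apply~\eqref{eq:two} to the state $\rho_k$ at the point $\phi^k\bomega$. Since $A$ is invariant, we find that~\eqref{eq:two} holds at $\bomega$ with $\TT^kp$ in place of $p$. Let $k\to\infty$ and then $\delta\to0$. Almost surely, for all $\rho$,
$$
\bra\rho,Z_N\ket\to0,\qquad\limsup_N\|Z_N\|_\rho^2\le16\bra\rho,\un-A\ket .
$$
Finally, $M_NX-\bar X=Z_N+M_N(qXq)$. We have $\pm M_N(qXq)\le M_Nq$, and $(M_N(qXq))^2\le M_Nq$ by~(F1). As $M_Nq\to\un-A$ a.s., both claims follow.

\medskip\noindent{\bf Proof of Part~(ii).} Let $\psi$ be a weak-$\ast$ cluster point of the states $\tau\circ M_N$. It is $\TT$-invariant, so Lemma~\ref{lem:neveu}~(ii) provides projections $e_j\uparrow q$ in $\fM$, with $e_0=0$, such that
\begin{equation}\label{eq:wander}
\liminf_{N\to\infty}\tau(M_Ne_j)=0\qquad\text{for every }j .
\end{equation}
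Start with $j_0=N_0=0$. For $i\ge1$ choose first $N_i>N_{i-1}$ using~\eqref{eq:wander}, and then $j_i>j_{i-1}$ using the normality of $\tau\circ M_{N_i}$, so that
$$
\tau(M_{N_i}e_{j_{i-1}})\le2^{-i},\qquad\tau\big(M_{N_i}(q-e_{j_i})\big)\le2^{-i}.
$$
Let $X$ be a self-adjoint representative, bounded by $1$, of $\sum_{i\ge1}(-1)^i(e_{j_i}-e_{j_{i-1}})$. In $\fM$,
$$
0\le q-(-1)^iX\le2(e_{j_{i-1}}+q-e_{j_i}).
$$
The positive elements $D_i=M_{N_i}(q-(-1)^iX)$ therefore satisfy $\sum_i\tau(D_i)<\infty$. Hence $\bra\rho_\bullet,D_i\ket\to0$ $\PP_+$-a.s. By~(F2), $D_i\to0$ weakly on a set $G$ with $\PP_+(G)=1$, and by~\eqref{eq:almost} the same holds on $G'$. It remains to recall that $M_Nq\to\un-A$ a.s.

\medskip\noindent{\bf Proof of Part~(iii).} We keep the notation of Part~(i) and apply Lemma~\ref{lem:compact} to $K=qX^2q$. Both $\pm Y$ and $\pm qXq$ are bounded above by $s\un+s^{-1}K$ for every $s>0$. Hence $M_NY$ and $M_N(qXq)$ tend to $0$ in norm, a.s. It follows that $\bar X$ is also a weak cluster point of $(M_N(pXp))$. Since $\pm pXp\le A$ in $\fM$, we get
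\begin{equation}\label{eq:dom}
\pm\bar X\le A,\qquad\pm W_N\le2A,\qquad\text{where }W_N\coloneqq M_N(pXp)-\bar X .
\end{equation}
The second inequality means that $W_N=A^{1/2}CA^{1/2}$ for some self-adjoint $C$ with $\|C\|\le2$. Hence $W_N^2\le4A$ and $qW_N^2q\le4(A-p)$. Now $Z_N=Z_Np+W_Nq+(M_NY)q$, so that $\PP_+$-a.s., for all $\rho$,
$$
\limsup_N\|Z_N\|_\rho^2\le4\bra\rho,A-p\ket .
$$
As before, \eqref{eq:shift} allows us to replace $p$ by $\TT^kp$ and to let $k\to\infty$. Thus $Z_N\to0$ strongly a.s., and so does $M_NX-\bar X=Z_N+M_N(qXq)$.\qed

\subsection{Proofs of Corollaries~\ref{cor:equiv} and~\ref{cor:BH}}

The implication (c)$\Rightarrow$(a) follows from Theorem~\ref{thm:main}~(i), and (a)$\Rightarrow$(b) from dominated convergence. For the observable of Theorem~\ref{thm:main}~(ii),
$$
(-1)^i\,\EE[\bra\rho,M_{N_i}X\ket]\to\EE[\bra\rho,\un-A\ket],
$$
so (b) implies (c). Suppose that $A=\un$ and let $\varphi$ be a normal state on $\fM$. Then $\varphi(M_NX)\to\varphi(\bar X)$ for all $X$. By~(F4), $X\mapsto\varphi(\bar X)$ is normal, and so it is a steady state. If $\sigma$ is the only one, then $\varphi(\bar X)=\sigma(X)$ for all $\varphi$, that is, $\bar X=\sigma(X)\un$.

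Let now $\cA=\cB(\cH)$. Applying Theorem~\ref{thm:main}~(iii) to a countable dense set of compact operators $K$ gives the existence of $\bar\rho$, with $\tr(\bar\rho K)=\bra\rho,\bar K\ket$. Let $E_j\uparrow\un$ be finite rank projections on $\cH$. The $\bar E_j$ increase a.s.\ to an invariant $A'$, and $\tr\bar\rho=\bra\rho,A'\ket$. By~\eqref{eq:dom}, $0\le A'\le A$. If $p=0$, then $A'=A=0$. Otherwise $\sigma(A')=\lim_j\sigma(E_j)=1$, so $A'\ge p$, and hence $A'=\TT^kA'\ge\TT^kp$ for all $k$. Thus $A'=A$ in both cases.

A sequence of density matrices that converges in the weak operator topology converges in trace norm exactly when its limit has trace one~\cite[Lemma~4.3]{Dav69}. This proves the assertion on trace norm convergence. The sequence in~(d) converges in the weak operator topology to $\EE[\bar\rho]$, whose trace is $\EE[\bra\rho,A\ket]$. So (d) is equivalent to (c).\qed

\subsection{Proof of Theorem~\ref{thm:markov}}

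Let $\sE X\coloneqq\EE_+[X\,|\,\omega_1]$. This is a faithful normal conditional expectation of $\fM$ onto $\fA$ with $\tau\circ\sE=\tau$. The Markov property gives
$$
\sE\,\TT=\LL^\ast\sE .
$$

\noindent(i) Let $p'\in\fA$ be the recurrent projection of $\LL^\ast$. If $R$ is an ESS, then $R\circ\sE$ is a steady state with the same support. Hence $p'\le p$. For $X\in\fA$ one has $\tau(M_NX)=\frac1N\sum_{n<N}\tau(\LL^{\ast n}X)$. Apply Lemma~\ref{lem:neveu}~(ii) to $\LL^\ast$ and to a cluster point of these states on $\fA$. We get projections $e_j\uparrow\un-p'$ in $\fA$ that satisfy~\eqref{eq:wander}. By~(F2), a subsequence of $(M_Ne_j)_N$ tends weakly to $0$ in $\fM$. Every steady state therefore vanishes on $e_j$, and so on $\un-p'$. Thus $p=p'$. Using these $e_j$ in the proof of Theorem~\ref{thm:main}~(ii) produces an $X\in\fA$.

\medskip\noindent(ii) If $A=\un$, the limit~\eqref{eq:BJP} exists by Theorem~\ref{thm:main}~(i). Suppose that it exists for all $X\in\fA$. Applying $R\circ\sE$ shows that $\frac1N\sum_{n<N}\LL^nR$ is weakly Cauchy for every $R\in\fA_\ast$. It converges weakly by~(F4), and then in norm by the mean ergodic theorem~\cite[Theorem~2.1.1]{Kre85}. Finally, suppose that $\LL$ is mean ergodic. The Ces\`aro limit of $\LL^n(\tau|_\fA)$ is an ESS, so Part~(i) gives $\tau(A)=\lim_N\tau(M_Np)=1$. Hence $A=\un$.

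\medskip\noindent(iii) Suppose that the limits exist and are deterministic scalars. Then $\LL$ is mean ergodic, so it has an ESS. If $\LL^\ast X=X$, then $X=\sE M_NX$ for all $N$, so $X$ is scalar.

Conversely, suppose that $\Ker(1-\LL^\ast)=\CC\un$ and that $R_+$ is an ESS. By the Hahn--Banach theorem, the closure of $\Ran(1-\LL)$ is $\{R\mid\bra R,\un\ket=0\}$. This subspace and $R_+$ span $\fA_\ast$, so $\LL$ is mean ergodic and $M_NX\to\bar X$ a.s. We identify the limit by the martingale argument of~\cite{BJP22}. Since $\sE\bar X$ is fixed by $\LL^\ast$, it equals $c\un$ for some constant $c$. Therefore
$$
\EE_+[\bar X\,|\,\omega_1,\ldots,\omega_{n+1}]=\cL^\ast_{\omega_1}\cdots\cL^\ast_{\omega_n}(\sE\bar X)(\omega_{n+1})=c\un,
$$
and letting $n\to\infty$ gives $\bar X=c\un$. Evaluating the steady state $R_+\circ\sE$ gives $c=\bra R_+,X\ket$.

Let $\LL$ be irreducible with an ESS. By Lemma~\ref{lem:neveu}~(i) it has a faithful ESS. If $X=X^\ast$ is fixed by $\LL^\ast$, then $\LL^\ast(X^2)-X^2$ is positive and has zero expectation in this state, so $X^2$ is fixed. By polarization, the self-adjoint fixed points are stable under $(X,Y)\mapsto XY+YX$. They thus contain all powers of $X$ and, being weakly closed, its spectral projections. Irreducibility forces $X\in\CC\un$.

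\medskip\noindent(iv) By Part~(i), $p=0$ and hence $A=0$. Apply Theorem~\ref{thm:main}~(ii) with $X\in\fA$.\qed

\subsection{Proof of Theorem~\ref{thm:rate}}

The sequence $h(z_n)$ is a bounded martingale. Let $h_\infty$ be its limit. The numbers
$$
u_n\coloneqq\EE\big[(h(z_{n+1})-h(z_n))^2\big]=\EE\big[\big(\cP^n(\cP-1)h^2\big)(z_0)\big]
$$
tend to $0$. They satisfy a linear recurrence with constant coefficients, because $\cV_{2k}$ is finite dimensional. Hence they decay exponentially, and so does $\EE[(h(z_n)-h_\infty)^2]=\sum_{m\ge n}u_m$. It follows that $\sum_n|h(z_n)-h_\infty|<\infty$ a.s. Summing~\eqref{eq:poisson} along the chain, we obtain
\begin{equation}\label{eq:mart}
S_Nf=Nh_\infty+W_N+O(1)\quad\text{a.s.},\qquad W_N\coloneqq\sum_{n=1}^N\big(g(z_n)-\cP g(z_{n-1})\big).
\end{equation}
Here $W_N$ is a martingale with bounded increments. Thus $W_N=o(N)$ a.s., and $\bar f=h_\infty$. The predictable quadratic variation of $W_N$ is $S_Nv$. Since $v\in\cV_{2k}$, the same argument applies to $v$ and gives
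$$
0\le S_Nv=NV+W_N'+O(1)\quad\text{a.s.},
$$
where $W'_N$ is another martingale with bounded increments.

\medskip\noindent(i) On $\{V=0\}$, the martingale $W_N'$ is bounded below. A martingale with bounded increments a.s.\ either converges or is unbounded in both directions~\cite[Theorem~4.3.1]{Dur19}. So $W'_N$ converges on this event, and $S_Nv$ is bounded there. A square integrable martingale converges a.s.\ on the event where its predictable variation is bounded~\cite[Theorem~4.5.2]{Dur19}. Hence $W_N$ converges on $\{V=0\}$, and the claim follows from~\eqref{eq:mart}.

\medskip\noindent(ii) For a martingale $W_N$ with bounded increments and predictable variation $s_N$, one has $\limsup_N\pm W_N/\sqrt{2s_N\log\log s_N}=1$ a.s.\ on $\{s_N\to\infty\}$; see~\cite{Sto70} and~\cite[Section~6]{Fre75}. As $S_Nv\sim NV$, this proves the claim on $\{V>0\}$. Part~(i) covers $\{V=0\}$.

\medskip\noindent(iii) If a martingale $W_N$ has bounded increments and $s_N/N\to V$ in probability, then $W_N/\sqrt N$ converges to the law with characteristic function $\theta\mapsto\EE[\e^{-V\theta^2/2}]$~\cite[Corollary~3.1]{HH80}. We conclude with~\eqref{eq:mart}.\qed

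\subsection{Proof of Theorem~\ref{thm:ldp}}

Equip $\cZ$ with the metric $d((\omega,\rho),(\omega',\rho'))=1_{\omega\neq\omega'}+\|\rho-\rho'\|_1$. The associated Kantorovich distance, also written $d$, metrizes the weak convergence of probabilities. For $z=(\omega,\rho)$ and $\nu\in\Omega$ put $z\cdot\nu=(\nu,\cL_\omega\rho)$. For a word $w=\nu_1\cdots\nu_n$ define $z\cdot w$ by iteration, and set $P_z(w)=P_{\omega\nu_1}\cdots P_{\nu_{n-1}\nu_n}$. The empty word has weight $1$. Since the $\cL_\omega$ are contractions,
\begin{equation}\label{eq:shadow}
d(z,z')<1\quad\Longrightarrow\quad P_z(w)=P_{z'}(w)\ \text{ and }\ d(z\cdot w,z'\cdot w)\le d(z,z')\quad\text{for all }w .
\end{equation}
The relation $z\acc z'$ means that $z'$ is in the closure of $\{z\cdot w\mid P_z(w)>0\}$. By~\eqref{eq:shadow}, this relation is transitive and has a closed graph.

\medskip\noindent{\sl Upper bound.} For a Feller kernel on a compact metric space, $J$ is lower semicontinuous and $\limsup_N\frac1N\log\PP(L_N\in F)\le-\inf_FJ$ for every closed set $F$; see~\cite{DV75} and~\cite[Chapter~8]{DE97}. If $\mu_j\to\mu$, then every point of $\supp\mu$ is a limit of points of $\supp\mu_j$. Since $\acc$ is closed, the set $\mathcal C$ of admissible measures is closed. So $I$ is lower semicontinuous. As $L_N\in\mathcal C$ a.s., the upper bound follows by taking $F=\overline B\cap\mathcal C$.

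\medskip\noindent{\sl Lower bound.} Let $\mu$ be admissible with $J(\mu)<\infty$, and let $0<\delta<1$. It suffices to prove
\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}\frac1N\log\PP\big(d(L_N,\mu)<4\delta\big)\ge-J(\mu)-3\delta .
\end{equation}

\noindent{\sl Step 1: typical words.} Choose $\cQ$ with $\mu\cQ=\mu$ that achieves the infimum in $J(\mu)$ up to $\delta$. Let $(y_n)_{n\ge0}$ be the stationary chain with kernel $\cQ$ and marginal $\mu$. The entropy being finite, its transitions a.s.\ have positive $\cP$-probability. By Birkhoff's theorem, a.s.,
$$
\frac1n\sum_{k<n}\delta_{y_k}\to\mu_{y_0},\qquad
\frac1n\sum_{k<n}\log\frac{\cQ(y_k,\{y_{k+1}\})}{\cP(y_k,\{y_{k+1}\})}\to\eta(y_0).
$$
The limits are functions of $y_0$, as is every shift invariant random variable of a stationary Markov chain. They satisfy $\int\mu_y\,\mu(\dd y)=\mu$ and $\int\eta\,\dd\mu\le J(\mu)+\delta$. By Poincar\'e recurrence, $y_0$ is a.s.\ a limit point of $(y_n)$, and hence $y_n\acc y_0$ for all $n$.

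Let $\Gamma_n(y)$ be the set of words $w$ of length $n$ with the following three properties: $P_y(w)>0$; $y\cdot w\acc y$; and the first $n$ points of the path from $y$ along $w$ have empirical measure within $\delta$ of $\mu_y$. For $\mu$-almost every $y$, the $\cQ$-chain started at $y$ follows a word of $\Gamma_n(y)$ with likelihood ratio at most $\e^{n(\eta(y)+\delta)}$, with probability tending to one. For such $y$ and all large $n$,
\begin{equation}\label{eq:typical}
\sum_{w\in\Gamma_n(y)}P_y(w)\ge\tfrac12\,\e^{-n(\eta(y)+\delta)} .
\end{equation}

\noindent{\sl Step 2: an ordered sample.} Apply the law of large numbers to independent samples from $\mu$. This gives points $y^1,\ldots,y^m\in\supp\mu$ that satisfy~\eqref{eq:typical} and
$$
d\Big(\frac1m\sum_i\mu_{y^i},\mu\Big)<\delta,\qquad\frac1m\sum_i\eta(y^i)<J(\mu)+2\delta .
$$
By admissibility and transitivity, we can order them so that $y^0\acc y^1\acc\cdots\acc y^m$, where $y^0$ is an atom of the law of $z_0$. The compact set $\{z\mid z\acc y^i\}$ is covered by the open sets
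$$
\{z\mid P_z(c)>0,\ d(z\cdot c,y^i)<\delta/m\},
$$
indexed by words $c$. Extracting finite subcovers, we find an integer $\ell$ and, for each $i\ge1$ and $z\acc y^i$, such a word $c=c_i(z)$ of length at most $\ell$. Its weight is at least $\kappa^\ell$, where $\kappa$ is the smallest positive entry of $P$.

\smallskip\noindent{\sl Step 3: concatenation.} Let $n=\lfloor N/m\rfloor-\ell$. To each $(w_1,\ldots,w_m)\in\prod_i\Gamma_n(y^i)$ we associate the word
$$
w=c_1w_1c_2w_2\cdots c_mw_m,\qquad c_1=c_1(y^0),\quad c_{i+1}=c_{i+1}(y^i\cdot w_i).
$$
It is well defined because $y^i\cdot w_i\acc y^i\acc y^{i+1}$, and its length is at most $N$. By~\eqref{eq:shadow} and induction on $i$, the path from $y^0$ along $w$ enters the block $w_i$ at distance less than $i\delta/m$ from $y^i$. During this block it stays within $\delta$ of the path from $y^i$ along $w_i$, and
$$
P_{y^0}(w)\ge\kappa^{m\ell}\prod_iP_{y^i}(w_i).
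$$
As $N-mn$ is bounded, every trajectory that starts at $y^0$ and follows $w$ satisfies $d(L_N,\mu)\le3\delta+O(1/N)$. Different tuples give disjoint events, as one sees at the first block where they differ. By~\eqref{eq:typical}, for large $N$,
$$
\PP\big(d(L_N,\mu)<4\delta\big)\ge\PP(z_0=y^0)\,\kappa^{m\ell}\,2^{-m}\exp\Big(-n\sum_i(\eta(y^i)+\delta)\Big).
$$
This proves~\eqref{eq:lower}.\qed

\subsection{Proof of Theorem~\ref{thm:maser}}

The Hamiltonian commutes with $a^\ast a+b^\ast b$, and the probe state commutes with $b^\ast b$. Hence $\TT$ commutes with the gauge automorphisms $X\mapsto\e^{\mathrm{i}\theta a^\ast a}X\e^{-\mathrm{i}\theta a^\ast a}$, and the diagonal of $\rho$ in the number basis evolves autonomously. Diagonalizing the $2\times2$ blocks of $H$, as in~\cite{BP09}, shows that it follows a birth and death chain. For $k\ge1$, the transition $k-1\to k$ has probability $wD_t(k)$ and the transition $k\to k-1$ has probability $(1-w)D_t(k)$, where
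$$
w=\frac1{1+\e^{\beta\varepsilon_0}},\qquad
D_t(k)=\frac{\lambda^2k}{\Delta^2+\lambda^2k}\sin^2\Big(\frac t2\sqrt{\Delta^2+\lambda^2k}\Big),\qquad\Delta=\varepsilon-\varepsilon_0 .
$$
In one step, the tail $F(k)=\sum_{j\ge k}\rho_{jj}$ is thus replaced, for $k\ge1$, by
$$
(1-D_t(k))F(k)+D_t(k)\big(wF(k-1)+(1-w)F(k+1)\big).
$$
With $r=\e^{-\beta_\ast\varepsilon_0}<1$ we have $w/r+(1-w)r\le1$. So any bound of the form $F(k)\le\delta+Cr^k$, $k\ge0$, is preserved by the dynamics. Given a state $\rho$ and $\delta>0$, such a bound holds for some $C>0$. It follows that $\tr\bar\rho\ge1-\delta$, and Corollary~\ref{cor:BH} gives $A=\un$.

Under the additional hypotheses, $\PP_+$-a.s., $D_{t_n}(k)>0$ for all $n,k\ge1$. We claim that a gauge invariant projection $e\in\fM$ with $\TT e\ge e$ is $0$ or $\un$. Such an $e$ is the indicator of a random set $B(\bomega)\subset\NN$. The inequality $\TT^ne\ge e$ says that the chain started in $B(\bomega)$ lies in $B(\phi^n\bomega)$ at time $n$ with certainty. The chain can descend from $k$ to $0$, wait there, and climb to $j$. So $k\in B(\bomega)$ implies $j\in B(\phi^n\bomega)$ for all $n\ge k+j$. By ergodicity, the event $\{B\neq\emptyset\}$ has probability $0$ or $1$. In the second case,
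$$
\PP_+(j\in B)=\lim_{n\to\infty}\PP_+(j\in B\circ\phi^n)=1
$$
for every $j$, which proves the claim.

The projection $p$ is gauge invariant, and it is non-zero since $A=\un$. Hence $p=\un$ and $\sigma$ is faithful. As $\TT$ is completely positive, its fixed points then give equality in the Schwarz inequality. So they lie in its multiplicative domain and form a von Neumann algebra $\fN$. By the claim, the gauge invariant elements of $\fN$ are scalars.

Let $Y\in\fN$, and let $Y_l\in\fN$ be its $l$-th Fourier coefficient for the gauge action, with $l\neq0$. Both $Y_l^\ast Y_l$ and $Y_lY_l^\ast$ are gauge invariant, hence scalar. One of $Y_l$, $Y_l^\ast$ lowers the photon number and so annihilates the vacuum. Therefore $Y_l=0$, and $\fN=\CC\un$. It follows that $\bar X=\sigma(X)\un$ for every $X$. Thus a.s., for every initial state, $\bar\rho$ is the restriction of $\sigma$ to the constant observables.\qed

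\end{document}
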